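# Jaeger's circular flow conjecture holds for almost all regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $p\ge1$, a random $(4p+1)$-regular graph asymptotically almost surely has a modulo $(2p+1)$-orientation. This was known for $p\le4$ and for sufficiently large $p$. We also show that the threshold for odd degrees is $4p-(4P_*+o(1))\sqrt p$, where $P_*$ is the Parisi constant. Finally, for large $d=4p+1$, we obtain such an orientation in every large $d$-regular graph with second eigenvalue at most $(\frac12-\varepsilon)d$.

## 1. Introduction

A *modulo $k$-orientation* is an orientation in which out-degree and in-degree are congruent modulo $k$ at every vertex. Jaeger [9] conjectured that every $4p$-edge-connected graph has a modulo $(2p+1)$-orientation. The case $p=1$ is Tutte's 3-flow conjecture, and the case $p=2$ implies his 5-flow conjecture. Lovász, Thomassen, Wu and Zhang [10] proved that edge-connectivity $6p$ suffices. Han, Li, Wu and Zhang [8] disproved the conjecture for every $p\ge3$.

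It has remained open whether, for every $p$, the conjecture holds for *almost all* $(4p+1)$-regular graphs. Let $\mathcal G_{n,d}$ be the uniformly random simple $d$-regular graph on $n$ vertices. Throughout, $n$ is even, and "a.a.s." means with probability tending to 1 as $n\to\infty$ with $d$ fixed.

### Previous results

The graph $\mathcal G_{n,4p+1}$ was known a.a.s. to have a modulo $(2p+1)$-orientation in these cases:

- **Sufficiently large $p$:** Alon and Prałat [1]. Their theorem covers $d$-regular graphs whose nontrivial eigenvalues have absolute value at most $cd^{2/3}$.
- **$p=1$:** Prałat and Wormald [11].
- **$p=2$:** Delcourt, Huq and Prałat [2].
- **$p=3,4$:** a recent preprint of Greenhill, Isaev and Lewis [6], which also obtains negative results from maximum bisections.

The results for small $p$ use small subgraph conditioning. These are the best results I know of. The literature is cited from memory, and no proof below depends on [6].

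### New results

**Theorem 1.** *For all integers $p\ge1$ and $d\ge4p$, the graph $\mathcal G_{n,d}$ a.a.s. has a modulo $(2p+1)$-orientation.*

One argument, checkable by hand, covers all $p\ge3$. For $p=1,2$ we use [11, 2].

A *bisection* is a map $\sigma:V(G)\to\{\pm1\}$ with sum zero. Write $\sigma(S)=\sum_{a\in S}\sigma(a)$, and let $\partial(S)$ count the edges with exactly one end in $S$. Define $\rho(G)$ to be the largest real $r$ for which some bisection satisfies
$$\partial(S)\ge r|\sigma(S)|\qquad\text{for all }S\subseteq V(G).\tag{1}$$
By Lemma 5 below, a regular graph of odd degree with $\rho(G)\ge2p+1$ has a modulo $(2p+1)$-orientation.

**Theorem 2.** *For every $d\ge13$, a.a.s. $\rho(\mathcal G_{n,d})\ge(d+1)/2$.*

Let $b(G)n/2$ be the largest number of edges crossing a bisection. Let $d=\lambda_1\ge\dots\ge\lambda_n$ be the adjacency eigenvalues, and put $\lambda=\max_{i\ge2}|\lambda_i|$. Let $P_*\approx0.7632$ be the Parisi constant.

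**Theorem 3.**

*(a) If $G$ is $d$-regular and $\lambda<d/3$, then*
$$b(G)-\frac{\lambda^2}{d-3\lambda}\le\rho(G)\le b(G).$$

*(b) Let $\varepsilon>0$, let $p\ge p_0(\varepsilon)$, and let $d\ge3$ be odd. If $d\ge4p-(4P_*-\varepsilon)\sqrt p$, then $\mathcal G_{n,d}$ a.a.s. has a modulo $(2p+1)$-orientation. If $d\le4p-(4P_*+\varepsilon)\sqrt p$, then a.a.s. it has none.*

**Theorem 4.** *Let $0<\varepsilon<\frac12$ and $d\ge d_0(\varepsilon)$. Every simple $d$-regular graph $G$ of even order $n\ge d^3$ with $\lambda_2\le(\frac12-\varepsilon)d$ satisfies $\rho(G)\ge(d+1)/2$.*

For $n\ge d^3$, this replaces the two-sided hypothesis $\lambda\le cd^{2/3}$ of [1] by a one-sided linear bound.

### Method

The strategy comes from De Vas Gunasekara and Horsley's work on embedding partial star decompositions [4, Lemmas 6 and 11]. They prescribe a 0/1-valued *central function* using an independent set, and then verify Tarsi's orientation criterion. This shows that one evident obstruction is the only obstruction.

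For $d=4p+1$, we need out-degrees $p+(2p+1)\gamma(a)$ with $\gamma(a)\in\{0,1\}$. We prescribe $\gamma$ using a maximum independent set of a Hamilton cycle. The evident obstruction is now the maximum bisection.

Alon and Prałat also combined a large bisection with the orientation criterion, and Harangi combined that criterion with first-moment estimates for star decompositions. The main new steps here are to make $\gamma$ independent of the edges outside the cycle, and to bound the probability of a violated cut by a conditional information inequality.

## 2. Preliminaries

Besides [11, 2], we use the following published results.

**(R1)** (Hakimi [7], Tarsi [12].) Let $f:V(G)\to\mathbb Z_{\ge0}$ have sum $|E(G)|$. There is an orientation with out-degrees $f$ if and only if every vertex set $S$ spans at most $\sum_{a\in S}f(a)$ edges.

**(R2)** (See [13].) The *pairing model* $\mathcal P_{n,D}$ gives each vertex $D$ half-edges and matches all half-edges uniformly at random. For fixed $D$, it is simple with probability bounded away from zero. Conditioned on being simple, it is $\mathcal G_{n,D}$.

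**(R3)** (Robinson–Wormald, Frieze–Jerrum–Molloy–Robinson–Wormald, Janson; see [13, §4].) Fix $d\ge5$. A uniform Hamilton cycle $C$ and an independent $H\sim\mathcal G_{n,d-2}$ are edge-disjoint with probability bounded away from zero. Any property that holds a.a.s. for $C\cup H$, conditioned on disjointness, holds a.a.s. for $\mathcal G_{n,d}$.

**(R4)** (Friedman [5].) For fixed $d\ge3$ and $\varepsilon>0$, a.a.s. $\lambda(\mathcal G_{n,d})\le2\sqrt{d-1}+\varepsilon$.

**(R5)** (Dembo, Montanari and Sen [3].) There are $\varepsilon_d\to0$ such that a.a.s. $|b(\mathcal G_{n,d})-d/2-P_*\sqrt d|\le\varepsilon_d\sqrt d$.

**Lemma 5.** *Let $G$ be $d$-regular, and let $r$ be a positive integer with $r\equiv d\pmod2$. There is an orientation in which out-degree minus in-degree is $\pm r$ at every vertex if and only if $\rho(G)\ge r$.*

*Proof.* If these differences are $r\sigma(a)$, then $\sigma$ is a bisection. The net outflow from $S$ is $r\sigma(S)$, which gives (1).

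Conversely, suppose (1) holds. Then $r\le d$, so $f=(d+r\sigma)/2$ takes nonnegative integer values, and its sum is $|E(G)|$. A set $S$ spans $(d|S|-\partial(S))/2\le(d|S|+r\sigma(S))/2$ edges. Apply (R1). ∎

By complementation, it suffices to check (1) when $\sigma(S)>0$.

### Coordinates for a vertex set

Fix a bisection $\sigma$ and a set $S$ with $\sigma(S)>0$. Regard $\sigma$ and $J=\mathbf 1_S$ as functions of a uniformly random vertex, and put
$$x=\Pr(J=0\mid\sigma=1),\qquad y=\Pr(J=1\mid\sigma=-1),$$
$$u=\frac{|S|}n,\qquad m=1-x-y=\frac{2\sigma(S)}n\in(0,1].$$
Then
$$J=u+\tfrac m2\sigma+\xi,\qquad\text{where }\mathbb E[\xi\mid\sigma]=0.\tag{2}$$
Let $v=\mathbb E\xi^2=\frac12\bigl(x(1-x)+y(1-y)\bigr)$. We have $|\xi|\le1$, and direct calculation gives
$$u(1-u)=\tfrac{m^2}4+v,\qquad 2v=m(1-m)+2xy,\qquad \mathbb E|\xi|=2v.\tag{3}$$

## 3. An entropy inequality

Let $h(t)=-t\ln t-(1-t)\ln(1-t)$.

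**Lemma 6.** *If $x,y\ge0$ and $m=1-x-y\ge0.3$, then*
$$(1+m^2)\bigl(h(x)+h(y)\bigr)<\frac{28m-22m^2+176xy}{9}.$$

*Proof.* We first show that
$$h(x)+h(y)\le h(m)+\sqrt{2xy}+\frac{xy}{\sqrt m}.\tag{4}$$
We may assume $s=x+y>0$. With $\phi(t)=(1-t)\ln(1-t)$,
$$h(x)+h(y)-h(m)=s\,h(x/s)+\phi(s)-\phi(x)-\phi(y).$$
The standard inequality $-\ln t\le(1-t)/\sqrt t$ on $(0,1]$ gives
$$h(t)\le\sqrt{t(1-t)}\,\bigl(\sqrt t+\sqrt{1-t}\bigr)\le\sqrt{2t(1-t)}.$$
Hence $s\,h(x/s)\le\sqrt{2xy}$.

Since $\binom kj\le k\binom{k-2}{j-1}$ for $0<j<k$, we have $s^k-x^k-y^k\le kxys^{k-2}$. Therefore
$$\phi(s)-\phi(x)-\phi(y)=\sum_{k\ge2}\frac{s^k-x^k-y^k}{k(k-1)}\le xy\,\frac{-\ln m}{s}\le\frac{xy}{\sqrt m}.$$
This proves (4).

Put $w=1+m^2$. The function $w/\sqrt m$ is convex and is at most 2 at both ends of $[0.3,1]$. Using (4) and then maximising over $\sqrt{xy}$,
$$w\bigl(h(x)+h(y)\bigr)-\tfrac{176}9xy\le wh(m)+w\sqrt{2xy}-\tfrac{158}9xy\le w\left(h(m)+\tfrac9{316}w\right).$$

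Let $z=2m-1$. The Taylor series of $h$ and the inequality $z^4\ge0.3z^2-0.0225$ give
$$h(m)\le\ln2-\frac{z^2}2-\frac{z^4}{12}\le0.171+2.1\,m(1-m).$$
Thus $h(m)+\frac9{316}w\le0.2+2.1m-2.07m^2$. It remains to prove that
$$\begin{aligned}P(m)&=28m-22m^2-9(1+m^2)(0.2+2.1m-2.07m^2)\\&=18.63m^4-18.9m^3-5.17m^2+9.1m-1.8\end{aligned}$$
is positive on $[0.3,1]$. With $t=m-0.7$, we have exactly
$$P(m)=0.027063-0.36064\,t+t^2q(m),\qquad q(m)=18.63m^2+7.182m-4.2439.$$
The function $q$ is increasing on this interval, with $q(0.3)>-0.5$ and $q(0.7)>9$.

- If $-0.4\le t\le0$, then $P(m)\ge0.027+0.36|t|-0.5t^2>0$.
- If $t\ge0$, then $P(m)\ge0.027-0.37t+9t^2>0$, as the discriminant is negative. ∎

## 4. A prescribed bisection in the pairing model

Throughout this section, $D\ge11$ is fixed.

**Proposition 7.** *Fix a bisection $\sigma$ in advance. Then a.a.s. every vertex set $S$ of $\mathcal P_{n,D}$ satisfies*
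$$\partial(S)\ge\frac{D-1}2\,|\sigma(S)|.$$

### 4.1 Counting pairings

Fix a labelling of the vertices with at most four labels. Given a pairing, choose a uniform half-edge, and let $\ell,\ell'$ be the labels at its vertex and at its partner's vertex. Call the law $\mu$ of $(\ell,\ell')$ the *type* of the pairing.

The type is symmetric, and its marginal $\pi$ is the law of the label of a uniform vertex. There are $n^{O(1)}$ possible types. Let $I(\mu)$ be the mutual information of $\ell$ and $\ell'$. Then
$$\Pr(\text{the type is }\mu)\le n^{O(1)}\exp\left(-\tfrac{Dn}2I(\mu)\right).\tag{5}$$
Indeed, with $M=Dn$, the number of pairings of a possible type $\mu$ is
$$\frac{\prod_i(M\pi_i)!}{\prod_{i<j}(M\mu_{ij})!\ \prod_i2^{M\mu_{ii}/2}(M\mu_{ii}/2)!}.$$
Dividing by $M!/(2^{M/2}(M/2)!)$ and applying Stirling's formula gives (5), uniformly in $\mu$.

### 4.2 Expansion

**Lemma 8.** *A.a.s. every $S$ with $|S|\le n/2$ satisfies $\partial(S)\ge\frac{D-1}2\min(|S|,0.15n)$.*

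*Proof.* First consider very small sets. A failing set of size $k$ spans more than $(D+1)k/4\ge2k$ edges. Choose one half-edge from each of $2k$ such edges and expose their partners in turn. This bounds the probability that a given set fails by $2^{Dk}(2k/n)^{2k}$. For a small enough constant $\varepsilon>0$, the expected number of failing sets of size at most $\varepsilon n$ is therefore at most
$$\sum_{1\le k\le\varepsilon n}\bigl(e\,2^{D+2}k/n\bigr)^k=o(1).$$

For larger sets, use the labelling $\mathbf 1_S$. With $u=|S|/n$ and $c=\partial(S)/(Dn)$, its mutual information is
$$I(u,c)=2h(u)+(u-c)\ln(u-c)+2c\ln c+(1-u-c)\ln(1-u-c).$$
Its derivative in $c$ is $\ln\frac{c^2}{(u-c)(1-u-c)}$. So it is convex in $c$, and decreasing for $c\le u(1-u)$.

Put $u_0=0.15$ and $\alpha=\frac{D-1}{2D}$, and define
$$\Psi(u)=h(u)-\tfrac D2\,I\bigl(u,\alpha\min(u,u_0)\bigr).$$
By (5), the expected number of failing sets of size $un$ is at most $n^{O(1)}e^{n\Psi(u)}$. By continuity on $[\varepsilon,\frac12]$, it suffices to prove that $\Psi<0$ on $(0,\frac12]$.

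*At $u_0$.* We have $h(u_0)<0.423$ and $I(u_0,0.075)>0.065$. The derivative in $c$ at this point is $-\ln(31/3)<-2$. Since $\alpha u_0=0.075-0.075/D$, convexity gives
$$\tfrac D2I(u_0,\alpha u_0)\ge\tfrac D2\left(0.065+\tfrac{0.15}D\right)\ge0.4325.$$
Hence $\Psi(u_0)<0$.

*On $(0,u_0)$.* With $\beta=1+\alpha\le\frac32$,
$$u(1-u)\Psi''(u)=D-1-\frac{D\beta(1-u)}{2(1-\beta u)}\ge D-1-0.825D>0.$$
So $\Psi$ is convex here. Since $\Psi(0)=0$ and $\Psi(u_0)<0$, it is negative.

*On $(u_0,\frac12]$.* Put $z=1-2u\in[0,0.7]$. As $\alpha u_0\le0.075$,
$$\Psi'(u)\le-(D-1)\ln\frac{1+z}{1-z}+\frac D2\ln\frac{0.85+z}{0.85-z}.$$
The first logarithm is at least $2z$. By convexity, the second is at most $\frac z{0.7}\ln\frac{31}3\le3.4z$. Hence $\Psi'(u)\le(2-0.3D)z\le0$. ∎

### 4.3 Proof of Proposition 7

Call $S$ *bad* if $\partial(S)<\frac{D-1}2\sigma(S)$. Since $\sigma(S)\le\min(|S|,n-|S|)$, Lemma 8 shows that a.a.s. every bad set has $\sigma(S)>0.15n$. It therefore suffices to exclude bad sets with $m\ge0.3$.

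Label the vertices by $(\sigma,J)$. Let $(\sigma,J)$ and $(\sigma',J')$ be the labels at a uniform half-edge and its partner, and let $I$ be their mutual information. Put $\theta=\mathbb E[\sigma\sigma']$, which does not depend on $S$.

**Step 1: a bad set has large covariance.** We have $\operatorname{Cov}(J,J')=u(1-u)-\partial(S)/(Dn)$. For a bad set, (3) gives
$$4D\operatorname{Cov}(J,J')>D(m^2+4v)-(D-1)m=m+D(2v+2xy).\tag{6}$$

**Step 2: large covariance forces large mutual information.** Define the conditional mutual informations
$$I_1=I(J;\sigma'\mid\sigma),\qquad I_2=I(J;J'\mid\sigma).$$
By the chain rule and the symmetry of the type,
$$I=I\bigl(\sigma;(\sigma',J')\bigr)+I\bigl(J;(\sigma',J')\mid\sigma\bigr)\ge I(\sigma;J'\mid\sigma')+I_2=I_1+I_2.$$

Let $B$ be any $\{0,1\}$-valued random variable. Since $\xi$ is a function of $(\sigma,J)$ with $\mathbb E[\xi\mid\sigma]=0$,
$$\mathbb E[\xi B]=\mathbb E\Bigl[\xi\,\bigl(\mathbb E[B\mid\sigma,J]-\mathbb E[B\mid\sigma]\bigr)\Bigr].$$
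Pinsker's inequality says that the relative entropy between Bernoulli laws with means $s$ and $t$ is at least $2(s-t)^2$. Together with Cauchy–Schwarz, it gives
$$|\mathbb E[\xi B]|\le\sqrt{\tfrac v2\,I(J;B\mid\sigma)}.\tag{7}$$

By symmetry and (2), $\mathbb E[\sigma J']=\mathbb E[\sigma'J]=\frac m2\theta+\mathbb E[\xi\sigma']$. Hence
$$\operatorname{Cov}(J,J')=\tfrac m2\mathbb E[\sigma J']+\mathbb E[\xi J']=\tfrac{m^2}4\theta+m\,\mathbb E\left[\xi\,\tfrac{1+\sigma'}2\right]+\mathbb E[\xi J'].$$
Apply (7) to the last two terms, followed by Cauchy–Schwarz and AM–GM:
$$\begin{aligned}4\operatorname{Cov}(J,J')&\le|\theta|+\sqrt{8v}\,\bigl(m\sqrt{I_1}+\sqrt{I_2}\bigr)\\&\le|\theta|+\sqrt{8v(1+m^2)I}\\&\le|\theta|+\tfrac43v+\tfrac32(1+m^2)I.\end{aligned}$$
Combining this with (6) and (3), and using $D\ge11$, we find that every bad set satisfies
$$\begin{aligned}(1+m^2)DI&\ge\tfrac23m+D\left(\tfrac29m(1-m)+\tfrac{16}9xy\right)-\tfrac23D|\theta|\\&\ge\frac{28m-22m^2+176xy}9-D|\theta|.\end{aligned}\tag{8}$$

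**Step 3: the union bound.** By Lemma 6 and compactness, there is $\eta>0$ such that
$$\frac{28m-22m^2+176xy}{9(1+m^2)}\ge h(x)+h(y)+2\eta\qquad\text{whenever }m\ge0.3.$$
Apply (5) to the labelling $\sigma$, whose mutual information is at least $\theta^2/2$. This shows that a.a.s. $|\theta|\le\eta/D$. On that event, (8) implies that every bad set with $m\ge0.3$ has a type satisfying
$$DI\ge h(x)+h(y)+\eta.\tag{9}$$

The number of sets with given $x,y$ is at most $\exp\bigl(\frac n2(h(x)+h(y))\bigr)$. There are polynomially many choices of $x$, $y$ and the type. By (5), the expected number of sets whose type satisfies (9) is at most $n^{O(1)}e^{-\eta n/2}=o(1)$. So a.a.s. there is no bad set. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** Take independent $C$ and $H$ as in (R3). Let $\sigma$ alternate along $C$, with value $+1$ at the first vertex. Orienting the edges of $C$ from positive to negative vertices shows that $\partial_C(S)\ge2|\sigma(S)|$ for all $S$.

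The bisection $\sigma$ is independent of $H$. By (R2) and Proposition 7 with $D=d-2$, a.a.s. $\partial_H(S)\ge\frac{d-3}2|\sigma(S)|$ for all $S$. This remains true after conditioning on edge-disjointness, whose probability is bounded away from zero. Adding the two inequalities gives $\rho(C\cup H)\ge(d+1)/2$. Now apply (R3). ∎

**Proof of Theorem 1.** If $d$ is even, take an Eulerian orientation. If $d\ge13$ is odd, then $(d+1)/2\ge2p+1$, so Theorem 2 and Lemma 5 apply. This covers every $p\ge3$.

The cases left are $p=1$ with $d\in\{5,7,9,11\}$, and $p=2$ with $d\in\{9,11\}$. The pairs $(p,d)=(1,5)$ and $(2,9)$ are the theorems of [11] and [2]. The others follow from (R3), since adding a directed Hamilton cycle preserves a modulo orientation. ∎

## 6. The sharp threshold and expanders

Let $A$ be the adjacency matrix of a $d$-regular graph, and write $\langle f,g\rangle=\frac1n\sum_af(a)g(a)$. For a sign vector $\sigma$, put
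$$b_\sigma=\tfrac12\bigl(d-\langle\sigma,A\sigma\rangle\bigr),$$
so that its cut has $b_\sigma n/2$ edges.

Let $\sigma$ be a bisection and let $\sigma(S)>0$. Substitute (2) into $\partial(S)/n=\langle J,dJ-AJ\rangle$. Since $\xi$ is orthogonal to $\sigma$ and to the constants,
$$\frac{\partial(S)}n\ge\frac{m^2}2b_\sigma+(d-\lambda_2)v-m\langle A\sigma,\xi\rangle.\tag{10}$$
Also, (3) gives
$$\frac{m^2}2+v\ge\frac m2=\frac{\sigma(S)}n.\tag{11}$$

**Proof of Theorem 3.** (a) Taking $S=\{\sigma=1\}$ in (1) proves the upper bound.

For the lower bound, choose a bisection with $b_\sigma=b=b(G)$. Since $b\le(d+\lambda)/2$, the number $\kappa=d-\lambda-b$ is at least $(d-3\lambda)/2>0$. Moreover,
$$m\langle A\sigma,\xi\rangle\le m\lambda\sqrt v\le\kappa v+\frac{m^2\lambda^2}{4\kappa}.$$
By (10), (11) and $m\le1$,
$$\frac{\partial(S)}n\ge b\left(\frac{m^2}2+v\right)-\frac{m^2\lambda^2}{4\kappa}\ge\left(b-\frac{\lambda^2}{d-3\lambda}\right)\frac{\sigma(S)}n.$$

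(b) Theorem 1 handles $d>4p$. Suppose $d<4p$ is odd. In a modulo $(2p+1)$-orientation, each difference between out-degree and in-degree is an odd multiple of $2p+1$, so it equals $\pm(2p+1)$. This is impossible if $d<2p+1$. Otherwise, by Lemma 5, such an orientation exists exactly when $\rho\ge2p+1$.

By (a), (R4) and (R5), a.a.s.
$$\rho(\mathcal G_{n,d})=d/2+P_*\sqrt d+o(\sqrt p),$$
where the error is uniform over $2p<d<4p$ as $p\to\infty$. The main term increases with $d$. At $d=4p-c\sqrt p$, for fixed $c$, it equals $2p+(2P_*-c/2)\sqrt p+O(1)$. Taking $c=4P_*\mp\varepsilon$ proves both claims. ∎

**Proof of Theorem 4.** Here $o(1)$ refers to $d\to\infty$ with $\varepsilon$ fixed. Put $\delta=\varepsilon/4$ and $K=8/\varepsilon$, and define
$$T(\sigma)=\frac1n\sum_a\max\bigl(|(A\sigma)(a)|-\delta d,\ 0\bigr).$$
We first find a bisection with
$$b_\sigma-KT(\sigma)\ge(d+1)/2.\tag{12}$$

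We use Goemans–Williamson rounding, with vectors of the kind used for Max-Cut by Carlson, Kolla, Li, Mani, Sudakov and Trevisan. Let $g$ have independent standard Gaussian coordinates, and set
$$\sigma=\operatorname{sign}\left(g-\tfrac2dAg\right).$$
The Gaussian vector being rounded has covariance matrix $Q=(\mathrm{Id}-2A/d)^2$. Its diagonal entries are $1+4/d$, and its absolute row sums are at most 9. By Sheppard's formula,
$$\mathbb E[\sigma(a)\sigma(a')]=\frac2\pi\arcsin\frac{Q_{aa'}}{1+4/d}.\tag{13}$$

*The cut.* For adjacent $a,a'$ we have $|Q_{aa'}|\le4/d$, so (13) equals $\frac2\pi Q_{aa'}+O(d^{-2})$. Since $\lambda_2\le d/2$, we have $\operatorname{tr}A^3\le d^3+d^2n/2$. Thus
$$\mathbb E\langle\sigma,A\sigma\rangle=\frac2\pi\left(-4+\frac{4\operatorname{tr}A^3}{d^2n}\right)+o(1)\le-\frac4\pi+o(1).$$
Hence $\mathbb Eb_\sigma\ge d/2+2/\pi-o(1)$.

*The penalty $T$.* Fix a vertex $a$. By Gaussian tail bounds and Hoeffding's inequality, the following all hold with probability $1-O(de^{-cd})$, where $c=c(\varepsilon)>0$:

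- every neighbour $a'$ of $a$ has $|\frac2d(Ag)(a')|\le\delta/8$;
- at most $\delta d/4$ neighbours $a'$ have $|g(a')|\le\delta/8$;
- $\bigl|\sum_{a'\sim a}\operatorname{sign}g(a')\bigr|\le\delta d/2$.

Together these imply $|(A\sigma)(a)|\le\delta d$. So $\mathbb ET=O(d^2e^{-cd})=o(1)$.

*Balancing.* The absolute value of (13) is at most $|Q_{aa'}|$, so $\mathbb E\bigl(\sum_a\sigma(a)\bigr)^2\le9n$. We can therefore make $\sigma$ a bisection by changing $O(\sqrt n)$ signs in expectation. Each change alters each of $b_\sigma$ and $T$ by at most $2d/n$. As $n\ge d^3$, the expected total effect is $o(1)$. Since $2/\pi>1/2$, some bisection satisfies (12).

*Verifying (1).* Fix that bisection. Since $b_\sigma\le d$, (12) gives $T\le\varepsilon d/16$. By (3) and $|\xi|\le1$, we have $\langle A\sigma,\xi\rangle\le2\delta dv+T$. So (10) and (11) give, whenever $\sigma(S)>0$,
$$\partial(S)\ge\Bigl(\min\{b_\sigma,\ d-\lambda_2-2\delta d\}-2T\Bigr)\sigma(S).$$
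By (12), $b_\sigma-2T\ge(d+1)/2$. For large $d$ we also have
$$d-\lambda_2-2\delta d-2T\ge\frac d2+\frac{3\varepsilon d}8\ge\frac{d+1}2.$$
Hence $\rho(G)\ge(d+1)/2$. ∎
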